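\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\phi}{\varphi}
\def\ch{\mathrm{ch}}
\def\cl{\mathrm{cl}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Lie}{\mathcal{L}ie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fil}{F}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

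\begin{document}

\title{Chiral vs classical operad, without splitting or projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 18D50; Secondary 17B69, 17B63, 14F10}
\keywords{Chiral and classical operads, filtered vertex algebras, $\mc D$-modules on curves.}

\begin{abstract}
We prove that the chiral and classical operads of any filtered $\mb F[\partial]$-module $V$ have isomorphic associated graded operads. The canonical map to the classical operad of $\gr V$ is an isomorphism if and only if the filtration splits, which disproves a conjecture of Bakalov, De Sole, Heluani and Kac. The same results hold for $\mc D$-modules on a smooth affine curve when $\gr V$ is projective of countable rank over the ring of functions. They fail for flat modules, for free modules of uncountable rank, and on complete curves.
\end{abstract}

\maketitle
\pagestyle{plain}

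\section{Introduction}\label{sec:1}

Let $V$ be a vector superspace with an even endomorphism $\partial$. Following Beilinson and Drinfeld \cite{BD04}, Bakalov, De Sole, Heluani and Kac \cite{BDSHK19} attached to $V$ two operads. The chiral operad $P^\ch(V)$ gives rise to the cohomology of vertex algebras, and the classical operad $P^\cl(V)$ to that of Poisson vertex algebras. A filtration by $\mb F[\partial]$-submodules
\begin{equation}\label{eq:filV}
0=\fil^{-1}V\subset\fil^0V\subset\fil^1V\subset\cdots\,,\qquad \bigcup_t\fil^tV=V\,,
\end{equation}
determines a decreasing filtration of $P^\ch(V)$ and an injective homomorphism of graded operads
\begin{equation}\label{eq:Phi}
\Phi\colon\gr P^\ch(V)\to\gr P^\cl(\gr V)\,.
\end{equation}
They conjectured that $\Phi$ is always surjective (see \cite[Rem.\ 10.15]{BDSHK19} and \cite[Sec.\ 1]{BDSHK20}). In \cite[Thm.\ 5.1]{BDSHK20} they proved this when the filtration \emph{splits}, that is, comes from a grading by submodules. That theorem underlies the spectral sequence and the bounds for vertex algebra cohomology in \cite{BDSK21}.

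The same question arises for a $\mc D$-module $V$ on a smooth curve. For the trivial filtration, the isomorphism is stated in \cite[Sec.\ 3.2.5]{BD04} for modules that are projective over $\mc D$. Butson and Nair \cite[Thm.\ 7.18]{BN26} recently obtained it for split filtrations of the $\mc D$-modules that they call unital-projective. Thus all these results need a splitting, and those on curves also need a projectivity condition over $\mc D$.

Our main result, Theorem \ref{thm:main}, needs neither. The filtration \eqref{eq:filV} induces a filtration of $P^\cl(V)$ as well, and we prove that $\Phi$ factors through a canonical isomorphism of graded operads
\begin{equation}\label{eq:iso}
\gr P^\ch(V)\simeq\gr P^\cl(V)\,.
\end{equation}
This holds for \emph{every} filtered $\mb F[\partial]$-module. On a smooth affine curve, it holds for every countably generated filtered $\mc D$-module such that $\gr V$ is projective over the ring of functions $\mc O$, and for all direct sums of such modules.

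The same theorem settles the conjecture: $\Phi$ is an isomorphism if and only if the filtration splits. For a filtered vertex algebra with the vacuum in $\fil^0V$, surjectivity in any one arity $n\geq1$ already forces a splitting, and even the free boson has a good filtration for which surjectivity fails in all of them (Example \ref{ex:boson}). The cokernel of $\Phi$ is computed in Corollary \ref{cor:coker}. Example \ref{ex:coh} shows that the bound of \cite{BDSK21} for vertex algebra cohomology can fail without a splitting.

One might hope that on a curve \eqref{eq:iso} holds for all $\mc O$-flat modules, or at least for all $\mc O$-free ones. Theorem \ref{thm:sharp} shows that both statements are false, already on $\mb A^1$ with the trivial filtration, and that the curve must be affine.

The proof of \eqref{eq:iso} writes a classical operation as a sum of composites of a $*$-operation with operations that lift to chiral ones uniquely. So only $*$-operations have to be lifted. For $\mb F[\partial]$-modules this can be done functorially, by a variant of the convolution product of \cite{BDSHK20}. On a curve we show instead that every $*$-operation in at least two arguments factors through projective $\mc D$-modules with split filtrations, by adapting Specker's theorem \cite{Sp50} that countable subgroups of $\mb Z^{\mb N}$ are free. Sections \ref{sec:2} and \ref{sec:3} contain the definitions and the facts that we quote, and the lifts are constructed in Section \ref{sec:4}.

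We work over a field $\mb F$ of characteristic $0$, and all operations have arity $n\geq1$. Modules may be $\mb Z/2\mb Z$-graded; parity enters only through the usual signs, which we suppress.

\section{The chiral operad}\label{sec:2}

\subsection{The two settings}\label{sec:2.1}

We treat the following two situations in parallel. In each of them we have a ring $R$, a tensor product $\odot$ of $R$-modules with unit object $\mathbf 1$, commutative algebras $\mc A_n\subset\mc A_n^\star$, and an exact functor $\Delta_n$ from $R$-modules to $R^{\otimes n}$-modules carrying an action of $\mc A_n$. The symbol $\otimes$ without a subscript is over $\mb F$.

\smallskip
\textbf{(T)} \emph{The translation invariant setting} of \cite{BDSHK19,BDSHK20}. Here $R=\mb F[\partial]$, $L\odot L'=L\otimes L'$ with $\partial$ acting as a derivation, and $\mathbf 1=\mb F$. With $z_{ij}=z_i-z_j$, we let $\mc A_n=\mb F[z_{ij}]_{i<j}$, $\mc A_n^\star=\mb F[z_{ij}^{\pm1}]_{i<j}$, and
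$$
\Delta_nM=M[\lambda_1,\dots,\lambda_n]/(\partial+\lambda_1+\dots+\lambda_n)M[\lambda_1,\dots,\lambda_n]\,.
$$
The generator $\partial_i$ of the $i$-th factor of $R^{\otimes n}$ acts on $\Delta_nM$ as $-\lambda_i$, and $z_{ij}$ acts as $\partial_{\lambda_j}-\partial_{\lambda_i}$.

\smallskip
\textbf{(C)} \emph{The setting of a curve} \cite{BD04}. Let $C$ be a smooth connected affine curve, and let $\mc O$, $\omega$, $\mc D$ be the functions, $1$-forms and differential operators on $C$. Here $R=\mc D$, modules are right modules, $L\odot L'=L\otimes_{\mc O}L'\otimes_{\mc O}\omega^{-1}$, and $\mathbf 1=\omega$. The algebras $\mc A_n$ and $\mc A_n^\star$ consist of the regular functions on $C^n$ and on the complement of all diagonals in $C^n$. The functor $\Delta_n$ is the direct image under the diagonal embedding $C\to C^n$:
\begin{equation}\label{eq:Delta}
\Delta_nM=M\otimes_{\mc D}(\mc D\otimes_{\mc O}\dots\otimes_{\mc O}\mc D)\,.
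\end{equation}
The $n$ factors in parentheses are tensored as left $\mc D$-modules, and $\mc D^{\otimes n}$ acts on them from the right.

\smallskip
In both settings there is a filtration
$$
0=\fil^{-1}\mc A_n^\star\subset\mc A_n=\fil^0\mc A_n^\star\subset\dots\subset\fil^{n-1}\mc A_n^\star=\mc A_n^\star\,,
$$
stable under $\mc A_n$ and under differentiation. In (T), $\fil^s\mc A_n^\star$ consists of the elements that are sums of functions with poles on at most $s$ diagonals \cite[Sec.\ 2.1]{BDSHK20}. In (C), we take its geometric counterpart, the special filtration of \cite[Sec.\ 3.1]{BD04}.

\subsection{Chiral operations}\label{sec:2.2}

For an $R$-module $M$, set
$$
J_nM=\Hom_{\mc A_n}(\mc A_n^\star,\Delta_nM)\,.
$$
This is an $R^{\otimes n}$-module. In (T) the action is
\begin{equation}\label{eq:Jaction}
(\partial_i\xi)(f)=\xi(\partial_{z_i}f)-\lambda_i\,\xi(f)\,,
\end{equation}
and in (C) it is the usual action on the homomorphisms from a left to a right $\mc D$-module. The map $\ev\colon J_nM\to\Delta_nM$, $\xi\mapsto\xi(1)$, is $R^{\otimes n}$-linear.

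For a list of modules $\mathbf L=(L_1,\dots,L_n)$, the spaces of \emph{$*$-operations} and of \emph{chiral operations} are
\begin{align*}
P^*(\mathbf L;M)&=\Hom_{R^{\otimes n}}(L_1\otimes\dots\otimes L_n,\Delta_nM)\,,\\
P^\ch(\mathbf L;M)&=\Hom_{R^{\otimes n}}(L_1\otimes\dots\otimes L_n,J_nM)\,.
\end{align*}
Writing $X(v\otimes f)$ for $X(v)(f)$, we recover the usual definitions. For instance, in (T) the linearity over $R^{\otimes n}$ and over $\mc A_n$ are the two sesquilinearity axioms of \cite[Sec.\ 2.2]{BDSHK20}. We say that $X\in P^\ch(\mathbf L;M)$ \emph{lifts} the $*$-operation $\ev\circ X$.

Chiral operations can be composed, and their arguments can be permuted. In particular, the spaces $P^\ch(V)(n)=P^\ch(V,\dots,V;V)$ form an operad. The papers \cite{BDSHK19,BDSHK20} deal with a single module $V$; to apply their results to several modules, one takes for $V$ the direct sum of all of them.

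\subsection{Three filtrations}\label{sec:2.3}

Let $W^sP^\ch(\mathbf L;M)$ consist of the operations $X$ such that $X(v\otimes f)=0$ for all $f\in\fil^{s-1}\mc A_n^\star$. This is a decreasing filtration with $W^0=P^\ch$ and $W^n=0$.

By a \emph{filtered module} we mean an $R$-module with a filtration by submodules as in \eqref{eq:filV}. The products $\otimes$ and $\odot$ of filtered modules are filtered by total degree. Suppose that $L_1,\dots,L_n,M$ are filtered. An operation has \emph{order at most $d$} if, for all $t_1,\dots,t_n$, its restriction to $(\fil^{t_1}L_1,\dots,\fil^{t_n}L_n)$ is an operation with target $\fil^{t_1+\dots+t_n+d}M$. We denote the space of such operations by $G_d$. An element $X\in G_d$ induces an operation $\gr_dX$ between the associated graded modules, which raises the degree by $d$, and which vanishes exactly when $X\in G_{d-1}$. Orders add under composition, and passing to the induced operations commutes with compositions and permutations.

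Finally, the filtration that appears in \eqref{eq:Phi} is defined as follows \cite[Sec.\ 2.3]{BDSHK20}: $X\in\fil^rP^\ch(V)(n)$ if, for all $s$ and $t$,
\begin{equation}\label{eq:filP}
X(v\otimes f)\in\Delta_n\fil^{s+t-r}V\qquad\text{for}\quad v\in\fil^t(V^{\otimes n})\,,\;\; f\in\fil^s\mc A_n^\star\,.
\end{equation}
We set $\gr P^\ch(V)=\bigoplus_{r\in\mb Z}\fil^rP^\ch(V)/\fil^{r+1}P^\ch(V)$.

\section{The classical operad}\label{sec:3}

\subsection{Classical operations}\label{sec:3.1}

Let $\pi=\{B_1,\dots,B_p\}$ be a partition of $\{1,\dots,n\}$, with the blocks ordered by their least elements. Put $L_B=\bigodot_{i\in B}L_i$ and $\Lie(\pi)=\Lie(B_1)\otimes\dots\otimes\Lie(B_p)$, where $\Lie$ is the operad of Lie algebras. The space of \emph{classical operations} is $P^\cl=\bigoplus_{s=0}^{n-1}P^\cl_s$, where
\begin{equation}\label{eq:Pcl}
P^\cl_s(\mathbf L;M)=\bigoplus_{\pi\,:\;p=n-s}P^*(L_{B_1},\dots,L_{B_p};M)\otimes\Lie(\pi)\,.
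\end{equation}
In particular, $P^\cl_0=P^*$ and $P^\cl_{n-1}(\mathbf L;M)=\Hom_R(L_1\odot\dots\odot L_n,M)\otimes\Lie(n)$.

In (C), this is the definition of \cite[Sec.\ 1.4.27]{BD04}. In (T), a classical operation is defined in \cite{BDSHK19} as a family of maps $Y^\Gamma$ indexed by the graphs $\Gamma$ on $n$ vertices, and $P^\cl_s$ consists of the families supported on graphs with $s$ edges. The sesquilinearity conditions say that $Y^\Gamma\in P^*(L_{B_1},\dots,L_{B_p};M)$, where the $B_j$ are the connected components of $\Gamma$. The scalar solutions of the cycle relations on connected graphs with vertex set $B$ form the space $\Lie(B)$. This gives \eqref{eq:Pcl}; see \cite[Appendix]{BDSHK19} and \cite[Thm.\ 4.7 and Sec.\ 5.4]{BDSHK20}.

We need only one case of the composition law of classical operations. Let $\phi\in P^*(L_{B_1},\dots,L_{B_p};M)$ and $\ell_j\in\Lie(B_j)$. Then, up to a sign and a permutation of the arguments,
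\begin{equation}\label{eq:factor}
\phi\otimes\ell_1\otimes\dots\otimes\ell_p
=\phi\circ\bigl(\id_{L_{B_1}}\otimes\,\ell_1,\dots,\id_{L_{B_p}}\otimes\,\ell_p\bigr)\,.
\end{equation}

\subsection{Leading terms}\label{sec:3.2}

An operation $X\in W^sP^\ch(\mathbf L;M)$ has a \emph{leading term} $\sigma_s(X)\in P^\cl_s(\mathbf L;M)$. In (T), it is given on graphs with $s$ edges by
$$
\sigma_s(X)^\Gamma(v)=X(v\otimes p_\Gamma)\,,\qquad p_\Gamma=\prod_{(i\to j)\in\Gamma}z_{ij}^{-1}\in\fil^s\mc A_n^\star\,.
$$
In (C), the description of $\gr\mc A_n^\star$ in \cite[Sec.\ 3.1]{BD04} yields a natural identification
\begin{equation}\label{eq:BD}
P^\cl_s(\mathbf L;M)=\Hom_{\mc D^{\otimes n}}\bigl((L_1\otimes\dots\otimes L_n)\otimes_{\mc A_n}\gr^s\mc A_n^\star,\,\Delta_nM\bigr)\,,
\end{equation}
and $\sigma_s(X)$ is obtained by restricting $X$ to $\fil^s\mc A_n^\star$. In both settings $\sigma_0(X)=\ev\circ X$. We use the following known facts, which involve no filtrations of the modules.

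\begin{proposition}\label{prop:known}
\begin{enumerate}[(a)]
\item The filtration $W$ and the maps $\sigma_s$ are compatible with compositions and permutations, and $\Ker\sigma_s=W^{s+1}$.
\item The map $\sigma_{n-1}\colon W^{n-1}P^\ch(\mathbf L;M)\to P^\cl_{n-1}(\mathbf L;M)$ is bijective.
\end{enumerate}
\end{proposition}
\begin{proof}
In (T), these are special cases of \cite[Thm.\ 10.12]{BDSHK19} and \cite[Thm.\ 5.1]{BDSHK20} for the trivial filtration $\fil^0V=V$. In (C), part (a) is in \cite[Sec.\ 3.2.4--3.2.5]{BD04}, and (b) follows from \eqref{eq:BD} because $\gr^{n-1}\mc A_n^\star=\mc A_n^\star/\fil^{n-2}\mc A_n^\star$.
\end{proof}

\subsection{The maps $\Phi$ and $\Psi$}\label{sec:3.3}

Let $V$ be a filtered module. An element of $P^\cl_s(\gr V)$ has degree $r$ if it raises the degree in $\gr V$ by $s-r$. The homogeneous elements span the graded operad $\gr P^\cl(\gr V)$.

The definitions of $G_d$ and $\gr_d$ in Section \ref{sec:2.3} apply to classical operations without change. We filter the operad $P^\cl(V)$ by
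$$
\fil^rP^\cl(V)=\bigoplus_sG_{s-r}P^\cl_s(V)\,.
$$
Applying $\gr_{s-r}$ to the $s$-th summand, we obtain an injective homomorphism of graded operads
\begin{equation}\label{eq:Psi}
\Psi\colon\gr P^\cl(V)\to\gr P^\cl(\gr V)\,.
\end{equation}

Now let $X\in\fil^rP^\ch(V)(n)$. By \eqref{eq:filP}, it induces maps
\begin{equation}\label{eq:induced}
\gr^t(V^{\otimes n})\otimes\gr^s\mc A_n^\star\to\Delta_n\gr^{s+t-r}V\,.
\end{equation}
They define an element $\Phi(X)\in P^\cl(\gr V)(n)$ of degree $r$, by evaluation at the functions $p_\Gamma$ in (T), and by \eqref{eq:BD} in (C). We have $\Phi(X)=0$ if and only if $X\in\fil^{r+1}$. This is \cite[Thm.\ 10.12]{BDSHK19} in (T), and is clear from \eqref{eq:induced} in (C). So in both settings we get an injective linear map \eqref{eq:Phi}.

\begin{lemma}\label{lem:symbol}
Let $X\in W^sP^\ch(V)(n)$.
\begin{enumerate}[(a)]
\item If $X\in\fil^r$, then $\sigma_s(X)\in G_{s-r}$.
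\item If $X\in G_{s-r}$, then $X\in\fil^r$ and, in degree $r$, $\Phi(X)=\Psi(\sigma_s(X))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The leading term $\sigma_s(X)$ is given by the values $X(v\otimes f)$ with $f\in\fil^s\mc A_n^\star$, so (a) follows from \eqref{eq:filP}. For (b), let $v\in\fil^t(V^{\otimes n})$ and $f\in\fil^{k}\mc A_n^\star$. Then $X(v\otimes f)$ vanishes if $k<s$, and it always lies in $\Delta_n\fil^{s+t-r}V$. Hence $X\in\fil^r$, and the maps \eqref{eq:induced} on $\gr^k\mc A_n^\star$ vanish for $k\neq s$. For $k=s$ they give $\gr_{s-r}\sigma_s(X)$.
\end{proof}

\section{Lifting of operations}\label{sec:4}

\subsection{A natural section}\label{sec:4.1}

The following lemma is a form of the convolution product of \cite[Sec.\ 4.4]{BDSHK20}. What matters for us is its naturality.

\begin{lemma}\label{lem:section}
In setting \textup{(T)}, the map $\ev\colon J_pM\to\Delta_pM$ has an $R^{\otimes p}$-linear section $\theta_M$ that is natural in $M$.
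\end{lemma}
\begin{proof}
Let $\mc A_p$ act on $\mb F[\lambda_1,\dots,\lambda_p]$ by $z_{ij}=\partial_{\lambda_j}-\partial_{\lambda_i}$. Each $z_{ij}$ with $i\neq j$ acts surjectively, hence so does $\delta=\prod_{i<j}z_{ij}$. Fix polynomials $q_0=1,q_1,q_2,\dots$ with $\delta\cdot q_{k+1}=q_k$. Since $\mc A_p^\star=\mc A_p[\delta^{-1}]$, the formula $\kappa(g\delta^{-k})=g\cdot q_k$, for $g\in\mc A_p$, defines an $\mc A_p$-linear map $\kappa\colon\mc A_p^\star\to\mb F[\lambda_1,\dots,\lambda_p]$ with $\kappa(1)=1$.

For $m\in M$, define $\xi_m\in J_pM$ by $\xi_m(f)=\kappa(f)m$. Every $f\in\mc A_p^\star$ is killed by $\sum_i\partial_{z_i}$, so \eqref{eq:Jaction} gives
$$
\bigl((\partial_1+\dots+\partial_p)\xi_m\bigr)(f)=-(\lambda_1+\dots+\lambda_p)\kappa(f)m=\xi_{\partial m}(f)\,.
$$
Therefore
$$
\theta_M\bigl(Q(\lambda_1,\dots,\lambda_p)m\bigr)=Q(-\partial_1,\dots,-\partial_p)\,\xi_m
$$
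is a well-defined $R^{\otimes p}$-linear map $\Delta_pM\to J_pM$, natural in $M$. It is a section of $\ev$, because $\ev(\xi_m)=m$ and $M$ generates $\Delta_pM$ over $R^{\otimes p}$.
\end{proof}

\subsection{Modules on an affine curve}\label{sec:4.2}

In setting (C), both $\mc O$ and $\mc D$ are hereditary Noetherian domains \cite[Ch.\ 15]{MR87}. Over such a ring, every finitely generated torsion-free module is projective \cite[Sec.\ 5.7]{MR87}. A module over $\mc O$ or $\mc D$ is countably generated if and only if its dimension over $\mb F$ is at most countable; we then call it \emph{countable}. The next lemma is proved in the same way as Specker's theorem on abelian groups \cite{Sp50}.

\begin{lemma}\label{lem:specker}
Let $A$ be $\mc O$ or $\mc D$. A countable $A$-module $N$ that embeds in a product of projective $A$-modules is projective.
\end{lemma}
\begin{proof}
We may assume that $N\subset A^I$ for a set $I$. Let $a_1,a_2,\dots$ generate $N$, and let $N_k\subset N$ be the preimage of the torsion submodule of $N/(a_1A+\dots+a_kA)$. Then $N_0=0$, each $N_k$ has finite rank, $N/N_k$ is torsion-free, and $N=\bigcup_kN_k$.

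Choose a finite subset $I_0\subset I$ for which the kernel of the projection $N_k\to A^{I_0}$ has the least possible rank. This kernel is zero, since adding to $I_0$ a coordinate that does not vanish on it would lower the rank. So $N_k$ is finitely generated. Hence $N_k/N_{k-1}$ is finitely generated and torsion-free, and thus projective. It follows that $N\simeq\bigoplus_kN_k/N_{k-1}$ is projective.
\end{proof}

\begin{lemma}\label{lem:curve}
In setting \textup{(C)}, let $M$ be a $\mc D$-module and let $p\geq2$.
\begin{enumerate}[(a)]
\item If $M$ is projective over $\mc O$, then $\Delta_pM$ is projective over each of the $p$ factors $\mc D$ of $\mc D^{\otimes p}$.
\item The map $\ev\colon J_pM\to\Delta_pM$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Inserting $1$ as the last factor in \eqref{eq:Delta}, we get a map
$$
M\otimes_{\mc O}\underbrace{\mc D\otimes_{\mc O}\dots\otimes_{\mc O}\mc D}_{p-1}\to\Delta_pM\,,
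$$
which commutes with the first $p-1$ actions of $\mc D$. It is bijective: over an open set with an \'etale coordinate $z$, it is the standard description of the direct image as the space of polynomials $M[\partial_{z_1},\dots,\partial_{z_{p-1}}]$. So, as a module over the first factor, $\Delta_pM\simeq N\otimes_{\mc O}\mc D$, where $N$ is the tensor product over $\mc O$ of $M$ and $p-2$ copies of $\mc D$. If $M$ is projective over $\mc O$, so is $N$. By symmetry, this proves (a).

Let $I\subset\mc A_p$ be the invertible ideal of the union of the diagonals, so that $\mc A_p^\star=\bigcup_kI^{-k}$. In the local description above, each $z_i-z_j$ with $i\neq j$ acts on the polynomials as a nonzero directional derivative, hence surjectively. Since $I$ locally contains $\prod_{i<j}(z_i-z_j)$, we get $I\Delta_pM=\Delta_pM$. The restriction map
$$
\Hom_{\mc A_p}(I^{-k-1},\Delta_pM)\to\Hom_{\mc A_p}(I^{-k},\Delta_pM)
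$$
has cokernel $I^k\otimes_{\mc A_p}(\Delta_pM/I\Delta_pM)=0$. Therefore every $\mc A_p$-linear map $\mc A_p\to\Delta_pM$ extends, one step at a time, to $\mc A_p^\star$. This proves (b).
\end{proof}

\subsection{Lifting of $*$-operations}\label{sec:4.3}

\begin{definition}\label{def:adm}
In setting (T), every filtered module is called \emph{admissible}. In setting (C), a filtered module $V$ is \emph{admissible} if $\gr V$ is projective over $\mc O$ and $V$ is a direct sum of countable filtered modules.
\end{definition}

In (C), the filtration of an admissible module splits over $\mc O$, though not necessarily over $\mc D$. Hence all quotients $V/\fil^kV$ are projective over $\mc O$. For the same reason, a product $V\odot V'$ of admissible modules is admissible, and $\gr(V\odot V')=\gr V\odot\gr V'$. A projective $\mc D$-module with the trivial filtration is admissible, being a direct sum of countably generated modules by Kaplansky's theorem \cite{Ka58}.

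\begin{proposition}\label{prop:star}
Let $N_1,\dots,N_p,M$ be admissible. Then every $*$-operation $\phi\in G_dP^*(N_1,\dots,N_p;M)$ lifts to a chiral operation of order at most $d$.
\end{proposition}
\begin{proof}
In (T), take $\theta_M\circ\phi$. It has order at most $d$ because, by naturality, $\theta_M$ maps $\Delta_p\fil^kM$ to $J_p\fil^kM$ for every $k$.

In (C), there is nothing to prove for $p=1$, so let $p\geq2$. An operation on direct sums is an arbitrary family of operations on the summands. Hence we may assume that all $N_j$ are countable.

We first replace $N_1$ by a better module. For $b\in N'=N_2\otimes\dots\otimes N_p$, the map $\phi_b\colon N_1\to\Delta_pM$, $a\mapsto\phi(a\otimes b)$, is linear over the first factor $\mc D$. Consider the submodules $K^{-1}=\bigcap_b\Ker\phi_b$ and
$$
K^t=\bigl\{a\in N_1\,\big|\,\phi_b(a)\in\Delta_p\fil^{t+u+d}M\text{ for all }u\geq0,\ b\in\fil^uN'\bigr\}\,,\qquad t\geq0\,.
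$$
They increase with $t$, and $\fil^tN_1\subset K^t$. Filter $\bar N_1=N_1/K^{-1}$ by the submodules $K^t/K^{-1}$. The projection $N_1\to\bar N_1$ preserves the filtrations, and $\phi$ descends to an operation on $(\bar N_1,N_2,\dots,N_p)$ of order at most $d$.

For each $t\geq-1$, the maps $\phi_b$ embed $N_1/K^t$ in a product of modules of the form $\Delta_p(M/\fil^kM)$, $k\geq-1$. These are projective over the first factor $\mc D$, by Lemma \ref{lem:curve}(a). By Lemma \ref{lem:specker}, the countable module $\gr^t\bar N_1\subset N_1/K^{t-1}$ is projective over $\mc D$, for every $t\geq0$.

Apply the same procedure in turn to the arguments $2,\dots,p$. It then suffices to lift $\phi$ in the case when all $\gr^tN_j$ are projective over $\mc D$. In this case the filtrations split: $\fil^tN_j=\bigoplus_{u\leq t}N_j^u$ with $N_j^u$ projective. The restriction of $\phi$ to $N_1^{t_1}\otimes\dots\otimes N_p^{t_p}$ is a map from a projective $\mc D^{\otimes p}$-module to $\Delta_p\fil^{k}M$, where $k=t_1+\dots+t_p+d$. By Lemma \ref{lem:curve}(b), it lifts to $J_p\fil^kM$. These lifts together form the required chiral operation.
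\end{proof}

\subsection{Lifting of classical operations}\label{sec:4.4}

\begin{proposition}\label{prop:lift}
Let $L_1,\dots,L_n,M$ be admissible. For every $Y\in G_dP^\cl_s(\mathbf L;M)$ there is a chiral operation $X\in W^s\cap G_d$ such that $\sigma_s(X)=Y$.
\end{proposition}
\begin{proof}
The decomposition \eqref{eq:Pcl} is natural in $\mathbf L$ and $M$. So we may assume that $Y=\phi\otimes\ell_1\otimes\dots\otimes\ell_p$, where $p=n-s$ and $\phi\in G_dP^*(L_{B_1},\dots,L_{B_p};M)$. By Proposition \ref{prop:star}, $\phi$ has a lift $X_0\in G_d$.

By Proposition \ref{prop:known}(b), there is a unique
$$
X_j\in W^{|B_j|-1}P^\ch\bigl((L_i)_{i\in B_j};L_{B_j}\bigr)
$$
with leading term $\id\otimes\,\ell_j$. We claim that $X_j\in G_0$. The restriction of $\id\otimes\,\ell_j$ to $(\fil^{t_i}L_i)_{i\in B_j}$ is a classical operation with target $\fil^tL_{B_j}$, where $t=\sum_it_i$. By the surjectivity in Proposition \ref{prop:known}(b), it is the leading term of a chiral operation with that target. By the injectivity, this chiral operation coincides with the restriction of $X_j$, which proves the claim.

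Since $\sum_j(|B_j|-1)=s$, the composite $X_0\circ(X_1,\dots,X_p)$ lies in $W^s\cap G_d$. By Proposition \ref{prop:known}(a), its leading term is the right-hand side of \eqref{eq:factor}. After adjusting the sign and the order of the arguments, we obtain $X$.
\end{proof}

\section{Comparison of the two operads}\label{sec:5}

\subsection{The isomorphism}\label{sec:5.1}

\begin{theorem}\label{thm:main}
Let $V$ be an arbitrary filtered $\mb F[\partial]$-module, or an admissible filtered $\mc D$-module on a smooth affine curve.
\begin{enumerate}[(a)]
\item The maps $\Phi$ and $\Psi$ have the same image, and
$$
\Psi^{-1}\Phi\colon\gr P^\ch(V)\to\gr P^\cl(V)
$$
is an isomorphism of graded operads.
\item The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Phi\colon\gr P^\ch(V)\to\gr P^\cl(\gr V)$ is an isomorphism;
\item $\Phi$ is surjective in arity $1$;
\item the filtration of $V$ comes from a grading by $R$-submodules.
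\end{enumerate}
\item Suppose that $\gr V$ has an $R$-linear product $\gr V\odot\gr V\to\gr V$ of degree $0$, with a unit $\mathbf 1\to\gr^0V$. Then, for any fixed $n\geq1$, the conditions in \textup{(b)} are equivalent to the surjectivity of $\Phi$ in arity $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We claim that
\begin{equation}\label{eq:conv}
\fil^rP^\ch(V)(n)=\sum_{s=0}^{n-1}W^s\cap G_{s-r}\,.
\end{equation}
The inclusion $\supset$ is part of Lemma \ref{lem:symbol}(b). Conversely, let $X\in\fil^r\cap W^s$. By Lemma \ref{lem:symbol}(a) and Proposition \ref{prop:lift}, there is $X'\in W^s\cap G_{s-r}$ with $\sigma_s(X')=\sigma_s(X)$. Then $X-X'\in\fil^r\cap W^{s+1}$. Starting from $s=0$ and using $W^n=0$, we obtain \eqref{eq:conv}.

On the $s$-th summand of \eqref{eq:conv} we have $\Phi=\Psi\circ\sigma_s$, by Lemma \ref{lem:symbol}(b). By Proposition \ref{prop:lift}, $\sigma_s$ maps this summand onto $G_{s-r}P^\cl_s(V)(n)$. Hence the injective maps $\Phi$ and $\Psi$ have the same image, and $\Psi^{-1}\Phi$ is bijective.

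If $X\in W^s\cap G_{s-r}$ and $X'\in W^{s'}\cap G_{s'-r'}$, then Proposition \ref{prop:known}(a) gives
$$
X\circ_iX'\in W^{s+s'}\cap G_{s+s'-r-r'}\,,\qquad
\sigma_{s+s'}(X\circ_iX')=\sigma_s(X)\circ_i\sigma_{s'}(X')\,,
$$
and similarly for permutations. By \eqref{eq:conv}, it follows that $\gr P^\ch(V)$ is a graded operad and that $\Psi^{-1}\Phi$ is a homomorphism.

(b) If (iii) holds, identify $V$ with $\gr V$. A classical operation $Y$ of degree $r$ then lies in $\fil^rP^\cl(V)$ and satisfies $\Psi(Y)=Y$. So $\Psi$ is surjective, and (i) follows from (a). Clearly (i) implies (ii).

Assume (ii), and let $E$ be the endomorphism of $\gr V$ equal to $t$ on $\gr^tV$. Unary operations are $R$-linear maps, so there is an $R$-linear endomorphism $e$ of $V$ such that
\begin{equation}\label{eq:euler}
(e-t)\fil^tV\subset\fil^{t-1}V\qquad\text{for all }t\geq0\,.
\end{equation}
We conclude by the standard eigenspace argument. The operator $e(e-1)\cdots(e-t)$ kills $\fil^tV$. Since the characteristic is $0$, $e$ is diagonalizable on $\fil^tV$, with eigenvalues among $0,\dots,t$. By \eqref{eq:euler}, an eigenvector in $\fil^tV\setminus\fil^{t-1}V$ has eigenvalue $t$, so that $\Ker(e-i)\subset\fil^iV$. Hence $\fil^tV=\bigoplus_{i=0}^t\Ker(e-i)$, which is (iii).

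(c) Suppose that $\Phi$ is surjective in arity $n$. Let $\mu\colon(\gr V)^{\odot n}\to\gr V$ be the map that applies $E$ to the first factor and then multiplies the factors from left to right. For a nonzero $\ell\in\Lie(n)$, the operation $\mu\otimes\ell\in P^\cl_{n-1}(\gr V)(n)$ has degree $n-1$. By (a), it equals $\gr_0Y$ for some
$$
Y\in G_0\Hom_R(V^{\odot n},V)\otimes\Lie(n)\,.
$$
Applying to $Y$ a linear functional on $\Lie(n)$ with value $1$ at $\ell$, we get a filtration preserving $R$-linear map $\tilde\mu\colon V^{\odot n}\to V$ that induces $\mu$. Insert the unit $\mathbf 1\to\gr^0V=\fil^0V\subset V$ in the last $n-1$ arguments of $\tilde\mu$. The result is an $R$-linear endomorphism $e$ satisfying \eqref{eq:euler}, so the filtration splits. The converse is contained in (b).
\end{proof}

\begin{remark}
In setting (T), the implication (iii)$\Rightarrow$(i) is \cite[Thm.\ 5.1]{BDSHK20}. The introduction of that paper remarks that no assumption on the filtration is needed for $n=1$; part (b) shows that this remark has to be corrected. A sum of intersections of two filtrations, as in the right-hand side of \eqref{eq:conv}, is also used in \cite[Sec.\ 7]{BN26}.
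\end{remark}

\subsection{The cokernel of $\Phi$}\label{sec:5.2}

For a filtered module $N$, let $\mc RN=\bigoplus_t(\fil^tN)\hbar^t$ be its Rees module. For a graded module $N$, define $N(d)$ by $N(d)_t=N_{t+d}$. Given a partition $\pi=\{B_1,\dots,B_p\}$, put $V_\pi=V^{\odot|B_1|}\otimes\dots\otimes V^{\odot|B_p|}$ and
$$
\mc E_\pi^d=\Ext^1\bigl(\mc RV_\pi,\,\Delta_p\mc RV(d)\bigr)\,,
$$
where $\Ext$ is taken in the category of graded $R^{\otimes p}[\hbar]$-modules.

\begin{corollary}\label{cor:coker}
For $V$ as in Theorem \ref{thm:main}, the cokernel of $\Phi$ in arity $n$ and degree $r$ is isomorphic to
$$
\bigoplus_\pi\Ker\bigl(\hbar\colon\mc E_\pi^{n-p-r-1}\to\mc E_\pi^{n-p-r}\bigr)\otimes\Lie(\pi)\,,
$$
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ and $p$ is the number of blocks of $\pi$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}(a), we may replace $\Phi$ by $\Psi$, which respects the decomposition \eqref{eq:Pcl}. Fix $\pi$ and let $d=n-p-r$. Apply $\Hom(\mc RV_\pi,-)$ to the exact sequence
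$$
0\to\Delta_p\mc RV(d-1)\xrightarrow{\;\hbar\;}\Delta_p\mc RV(d)\to\Delta_p\gr V(d)\to0\,.
$$
The surjection becomes the map $\gr_d$, from the $*$-operations $V_\pi\to\Delta_pV$ of order at most $d$ to the $*$-operations $\gr V_\pi\to\Delta_p\gr V$ that raise the degree by $d$. The long exact sequence identifies its cokernel with $\Ker(\hbar\colon\mc E_\pi^{d-1}\to\mc E_\pi^d)$.
\end{proof}

\subsection{Examples}\label{sec:5.3}

A filtration \eqref{eq:filV} of a vertex algebra is called \emph{good} if the normally ordered product maps $\fil^sV\otimes\fil^tV$ to $\fil^{s+t}V$ and the $\lambda$-bracket maps it to $(\fil^{s+t-1}V)[\lambda]$. If the vacuum lies in $\fil^0V$, then $\gr V$ is a unital Poisson vertex algebra, so Theorem \ref{thm:main}(c) applies.

\begin{example}\label{ex:boson}
Let $V$ be the free boson, generated by an element $a$ with $[a_\lambda a]=\lambda$. As an $\mb F[\partial]$-module, it is the algebra of differential polynomials $\mb F[a,\partial a,\partial^2a,\dots]$. Give $a$ degree $2$, give $\partial^ka$ degree $1$ for $k\geq1$, and let $\fil^tV$ consist of the polynomials of degree at most $t$. Derivatives do not raise the degree, and each contraction in Wick's theorem lowers it by at least $2$. So the filtration is good. The class of $a$ in $\gr^2V$ is killed by $\partial$, whereas the kernel of $\partial$ on $V$ is $\mb F=\fil^0V$. Hence the filtration does not split, and $\Phi$ is not surjective in any arity $n\geq1$.
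\end{example}

\begin{example}\label{ex:coh}
For split good filtrations, it is shown in \cite{BDSK21} that
\begin{equation}\label{eq:bound}
\dim H^n_{\ch,\mathrm b}(V,V)\leq\dim H^n_\cl(\gr V,\gr V)\,.
\end{equation}
Here $H_{\ch,\mathrm b}$ is the cohomology of the bounded cochains, those that lie in some $\fil^r$. We show that \eqref{eq:bound} fails for general good filtrations.

Let $V=\mb F[x,y]$ be the commutative vertex algebra with $\partial=y^2\partial_x$, filtered by the degree in $x$. Then $\gr V=\mb F[x,y]$ with $\partial=0$. By sesquilinearity, a module with $\partial=0$ has no nonzero $*$-operations in two or more arguments. So \eqref{eq:Pcl} and Proposition \ref{prop:known} identify the classical and chiral complexes of $\gr V$. Their cohomology is the Harrison cohomology of the polynomial algebra \cite[Thm.\ 1.1(a)]{BDSK21}. Hence $H^2_\cl(\gr V,\gr V)=0$.

On the other hand, $H^2_\ch(V,V)$ classifies the $\mb F[\partial]$-split square-zero extensions of $V$ by $V$ \cite[Sec.\ 7]{BDSHK19}. Consider
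$$
\widetilde V=\mb F[x,y,\epsilon]/(\epsilon^2)\,,\qquad\partial=(y^2+\epsilon)\partial_x\,.
$$
The projection $\widetilde V\to V$ has the $\mb F[\partial]$-linear section
$$
x^iy^{2j+k}\mapsto x^i(y^2+\epsilon)^jy^k\,,\qquad k\in\{0,1\}\,.
$$
This section preserves the degree in $x$, so the resulting $2$-cocycle is bounded. If it were a coboundary, there would be a section $x\mapsto x+\epsilon f$, $y\mapsto y+\epsilon g$ that is a homomorphism of differential algebras. The relation $\partial x=y^2$ would give $1+y^2\partial_xf=2yg$, which is false at $y=0$. Thus $H^2_{\ch,\mathrm b}(V,V)\neq0$.
\end{example}

\section{Counterexamples on curves}\label{sec:6}

In this section all modules have the trivial filtration. Then $\Psi$ is the identity, and the degree $0$ part of $\Phi$ is the map $\sigma_0\colon P^\ch\to P^*$. On a complete curve, operations are morphisms of sheaves, as in \cite{BD04}.

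\begin{theorem}\label{thm:sharp}
In each of the following cases there is a $\mc D$-module $V$ on $C$ for which $\gr P^\ch(V)(2)\to P^\cl(V)(2)$ is not surjective:
\begin{enumerate}[(a)]
\item $C$ is any smooth complete curve, and $V$ is coherent over $\mc D$ and locally free over $\mc O$;
\item $C=\mb A^1$, and $V$ is countable and flat over $\mc O$;
\item $C=\mb A^1$, and $V$ is free over $\mc O$, of rank $2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

In each case we find modules $L_1,L_2,M$ and an operation $\phi\in P^*(L_1,L_2;M)$ that has no chiral lift. We then take $V=L_1\oplus L_2\oplus M$ and extend $\phi$ by zero.

\subsection{Complete curves}\label{sec:6.1}

Here the obstruction is the Atiyah class \cite{At57}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $Z\subset C^2$ be the diagonal and let $M=\omega$, so that $\Delta_2M=(\omega\boxtimes\omega)(\infty Z)/(\omega\boxtimes\omega)$. For a line bundle $\mc L$, put $\mc L'=\mc L^{-1}\otimes_{\mc O}\omega$. The natural map
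$$
\mc L\boxtimes\mc L'\to(\mc L\boxtimes\mc L')|_Z=\omega=(\omega\boxtimes\omega)(Z)|_Z\subset\Delta_2M
$$
defines a $*$-operation $\phi_{\mc L}$ on $L_1=\mc L\otimes_{\mc O}\mc D$ and $L_2=\mc L'\otimes_{\mc O}\mc D$. A chiral lift sends a local generator of $(\mc L\boxtimes\mc L')(Z)$ to a section with a pole of order exactly $2$, whose leading coefficient is prescribed by $\phi_{\mc L}$. So it gives an isomorphism
$$
(\mc L\boxtimes\mc L')(Z)|_{2Z}\simeq(\omega\boxtimes\omega)(2Z)|_{2Z}
$$
extending the canonical one on $Z$. If both $\phi_{\mc L}$ and $\phi_{\mc O}$ lift, the ratio of these isomorphisms extends the canonical trivialization of $\mc L\boxtimes\mc L^{-1}$ from $Z$ to $2Z$. Such an extension is a connection on $\mc L$, and none exists if $\deg\mc L\neq0$.
\end{proof}

\subsection{Flat modules}\label{sec:6.2}

From now on $C=\mb A^1$. Thus $\mc O=\mb F[z]$, and $\mc D$ is generated by $z$ and $D=d/dz$. We turn right modules into left modules by the anti-involution $z\mapsto z$, $D\mapsto-D$. In the coordinates $z=z_2$ and $w=z_1-z_2$, we have $\Delta_2M=M((w))/M[[w]]$ and $J_2M=M((w))$. So a binary chiral operation is a bilinear map $X\colon L_1\times L_2\to M((w))$ such that
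\begin{equation}\label{eq:binary}
\begin{aligned}
X(za,b)&=(z+w)X(a,b)\,,\quad & X(Da,b)&=\partial_wX(a,b)\,,\\
X(a,zb)&=zX(a,b)\,, & X(a,Db)&=(D-\partial_w)X(a,b)\,.
\end{aligned}
\end{equation}
A $*$-operation is a map to $M((w))/M[[w]]$ with the same properties, and $\sigma_0(X)$ is the polar part of $X$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $S_1$ and $S_2$ be the sets of positive and of negative integers, and let $S_3=S_1\cup S_2$. Let $E_i\subset\mb F(z)$ be the $\mc O$-module of rational functions whose finite poles are simple and lie in $S_i$. Put
$$
L_i=\mc D\otimes_{\mc O}E_i=\bigoplus_{k\geq0}D^kE_i\subset\mb F(z)[D]\,,\qquad M=L_3\,.
$$
These modules are countable, and they are flat over $\mc O$ because they are torsion-free. The formula $\phi(f,g)=fg\,w^{-1}$, for $f\in E_1$ and $g\in E_2$, is compatible with multiplication by $z$ in each argument. So it extends to a $*$-operation on the induced modules.

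Suppose that $X$ lifts $\phi$, and let $\beta(f,g)\in M$ be the coefficient of $w^0$ in $X(f,g)$. By \eqref{eq:binary}, for $h\in\mc O$ we have
$$
\beta(hf,g)=h\beta(f,g)+h'fg\,,\qquad\beta(f,hg)=h\beta(f,g)\,.
$$
Thus $\beta(f,g)-f'g$ is an $\mc O$-bilinear map to the $\mb F(z)$-vector space $\mb F(z)[D]$. Hence
$$
\beta(f,g)=f'g+fg\sum_{k=0}^mD^kp_k
$$
for some fixed $p_k\in\mb F(z)$. Taking the component in the summand $D^0E_3$ of $M$, we get
\begin{equation}\label{eq:flat}
f'g+\sum_{k=0}^m(-1)^kp_k\,\frac{d^k(fg)}{dz^k}\in E_3\,.
\end{equation}
Let $f=1$ and $g=(z-c)^{-1}$ with $c\in S_2$. If $m\geq1$ and $p_m\neq0$, the left-hand side of \eqref{eq:flat} has a pole of order $m+1$ at $c$ for all but finitely many $c$. So we may take $m=0$. Now let $f=(z-c)^{-1}$ and $g=1$, where $c\in S_1$ is not a pole of $p_0$. The left-hand side of \eqref{eq:flat} then has a double pole at $c$, a contradiction.
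\end{proof}

\subsection{Free modules of uncountable rank}\label{sec:6.3}

The last construction borrows two ideas from the theory of infinite abelian groups: slenderness, and the prediction of an unknown map along a branch of a tree (see \cite{EM02}). We will adjoin $z$-adic limits to a free $\mc D$-module. The following lemma lets us do so without losing freeness over $\mc O$.

Let $\mc D$ act termwise on $\prod_{n\geq0}\mc O$. Let $T$ be the submodule of sequences $(h_n)$ for which there is $q\in\mb F[x,z^{\pm1}]$ such that $h_n=q(n,z)z^n$ for all large $n$. It is countable and contains $\tau=(z^n)_{n\geq0}$. We write $D^{(k)}=D^k/k!$.

\begin{lemma}\label{lem:T}
\begin{enumerate}[(a)]
\item Every $\mc D$-linear map $T\otimes_{\mc O}T\to\mc D$ is zero.
\item Let $U$ be the $\mc D$-module generated by $T$ and by elements $g_0,g_1,\dots$, with the relations $g_k=zg_{k+1}+D^{(k)}\tau$. Then $U$ is free over $\mc O$.
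\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $T_0\subset T$ consist of the sequences with finitely many nonzero terms. It is a direct sum of copies of the $\mc D$-module $\mc O$, and $T=T_0+zT$. A $\mc D$-linear map $T\to\mc D$ kills $T_0$, because $D$ acts injectively on $\mc D$. Its image $N$ therefore satisfies $N=zN$, so $N=0$. As $T_0\otimes_{\mc O}T$ is a direct sum of copies of $T$, a $\mc D$-linear map $T\otimes_{\mc O}T\to\mc D$ vanishes on it. Its image again satisfies $N=zN$, and is zero.

(b) The inclusion of $T$ extends to a $\mc D$-linear map $U\to\prod_n\mc O$ by
$$
g_k\mapsto\Bigl(\sum_{j\geq k}\binom nj z^{n-k}\Bigr)_{n\geq0}\,.
$$
By Lemma \ref{lem:specker}, and since projective $\mb F[z]$-modules are free, it is enough to show that this map is injective. Every element of $U$ has the form $h+Qg_k$ with $h\in T$, $Q\in\mc D$ and $k\geq0$. Suppose that it maps to zero. Write $Q(z^{n-k})=q(n,z)z^n$ with $q\in\mb F[x,z^{\pm1}]$. The sum $\sum_{j\geq k}\binom nj$ differs from $2^n$ by a polynomial in $n$. Hence $2^nq(n,z)$ agrees with a polynomial in $n$ for all large $n$. No nonzero rational function satisfies $\rho(x+1)=2\rho(x)$, so $q=0$. Then $Q$ kills all large powers of $z$, whence $Q=0$ and $h=0$.
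\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $M=\mc D=\bigoplus_iz^i\mb F[D]$. Infinite sums of elements of $M$ will be taken in its $z$-adic completion $\widehat M=\prod_iz^i\mb F[D]$.

\smallskip
\emph{Step 1: an operation on free $\mc D$-modules.}
Let $\nu$ run over the finite words in the letters $1,2,3,4$. Let $H_1$ and $H_2$ be the free $\mc D$-modules with bases $\{u_\nu,v_\nu\}$ and $\{u'_\nu,v'_\nu\}$. Define $\phi\in P^*(H_1,H_2;M)$ by
$$
\phi(u_\nu,u'_\nu)=\phi(v_\nu,v'_\nu)=w^{-1}\,,
$$
and by zero on all other pairs of basis vectors. For $i=1,2,3,4$, let $(e_{\nu,i},f_{\nu,i})$ be the $i$-th of the pairs
$$
(u_\nu,v'_\nu)\,,\quad(v_\nu,u'_\nu)\,,\quad(u_\nu+v_\nu,\,u'_\nu-v'_\nu)\,,\quad(zu_\nu+v_\nu,\,u'_\nu-zv'_\nu)\,.
$$
The operation $\phi$ vanishes on all four. However, if $X$ lifts $\phi$ and its coefficient of $w^0$ vanishes on the first three pairs, then by \eqref{eq:binary} this coefficient equals $1$ on the fourth.

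For an infinite word $\eta=\eta_0\eta_1\cdots$, put $(e^\eta_k,f^\eta_k)=(e_{\nu,\eta_k},f_{\nu,\eta_k})$, where $\nu=\eta_0\cdots\eta_{k-1}$. Then $\phi(e^\eta_k,f^{\zeta}_l)=0$, unless $k=l$ is the first position at which $\eta$ and $\zeta$ differ.

\smallskip
\emph{Step 2: the modules $L_1$ and $L_2$.}
Let $\alpha$ run over all triples $(\eta,(i_k),(j_k))$, consisting of an infinite word and two sequences of nonnegative integers. Put
$$
e_{\alpha}(k)=z^{i_k}D^{j_k}e^\eta_k\,,\qquad f_{\alpha}(k)=z^{i_k}D^{j_k}f^\eta_k\,.
$$
To define $L_1$, adjoin to $H_1$, for each $\alpha$, a copy $(T_\alpha,\tau_\alpha)$ of $(T,\tau)$ and generators $a_{\alpha,k}$, $k\geq0$, subject to the relations
\begin{equation}\label{eq:rel}
a_{\alpha,k}=z\,a_{\alpha,k+1}+D^{(k)}\tau_\alpha+e_\alpha(k)\,.
\end{equation}
Define $L_2$ from $H_2$ in the same way, with $T'_\alpha$, $\tau'_\alpha$, $b_{\alpha,k}$ and $f_\alpha(k)$.

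Every nontrivial $\mc D$-linear combination of the relations involves some $a_{\alpha,k}$, so $H_1$ embeds in $L_1$. The quotient $L_1/H_1$ is a direct sum of copies of $U$. By Lemma \ref{lem:T}(b), $L_1$ is free over $\mc O$, of rank $2^{\aleph_0}$. The same holds for $L_2$.

Extend $\phi$ to $L_1\times L_2$ as follows. It is zero if one argument lies in some $T_\alpha$ or $T'_\alpha$. On the other generators it is computed by substituting the formal sums
$$
\sum_{m\geq k}z^{m-k}e_\alpha(m)\quad\text{for }a_{\alpha,k}\,,\qquad
\sum_{m\geq k}z^{m-k}f_\alpha(m)\quad\text{for }b_{\alpha,k}\,.
$$
Only finitely many terms contribute, by the last assertion of Step 1 and because an element of $H_1$ or $H_2$ involves only finitely many words. The relations \eqref{eq:rel} are respected, so we obtain $\phi\in P^*(L_1,L_2;M)$.

\smallskip
\emph{Step 3: the choice of a branch.}
Suppose that $X$ lifts $\phi$, and let $\psi(a,b)\in M$ be the coefficient of $w^0$ in $X(a,b)$. By Step 1, we can choose $\eta$, one letter at a time, so that $e_k=e_k^\eta$ and $f_k=f_k^\eta$ satisfy
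\begin{equation}\label{eq:nonzero}
\psi(e_k,f_k)\neq0\qquad\text{for all }k\geq0\,.
\end{equation}
From now on we use only triples $\alpha$ with this word $\eta$. Let $N_1\subset L_1$ be generated by the $e_k$ and by the corresponding $T_\alpha$ and $a_{\alpha,k}$, and define $N_2\subset L_2$ likewise.

The operation $\phi$ vanishes on $N_1\times N_2$. So $X$ takes values in $M[[w]]$ there, and by \eqref{eq:binary}, $\psi$ is a $\mc D$-linear map $N_1\otimes_{\mc O}N_2\to M$. By the Leibniz rule, either of the conditions $\psi(\mc Da,b)=0$ and $\psi(a,\mc Db)=0$ implies $\psi(\mc Da,\mc Db)=0$. By Lemma \ref{lem:T}(a),
\begin{equation}\label{eq:TT}
\psi(T_\alpha,T'_\beta)=0\qquad\text{for all }\alpha,\beta\,.
\end{equation}
Iterating \eqref{eq:rel}, we find that for $b\in N_2$
\begin{equation}\label{eq:sum}
\psi(\mc D\tau_\alpha,b)=0\quad\Longrightarrow\quad
\psi(z^ka_{\alpha,k},b)=\sum_{m\geq k}z^m\psi(e_\alpha(m),b)\,.
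\end{equation}
In particular, this sum then lies in $M$. The same holds with the two arguments exchanged.

\smallskip
\emph{Step 4: for each $\beta$, we have $\psi(\mc De_k,\mc D\tau'_\beta)=\psi(\mc D\tau_\beta,\mc Df_k)=0$ for all large $k$.}
By symmetry, it suffices to treat the first expression. If the claim fails, we can choose the $j_k$ so that $y_k=\psi(D^{j_k}e_k,\tau'_\beta)$ is nonzero for infinitely many $k$. Choose the $i_k$ so that the elements $z^{k+i_k}y_k$ involve pairwise disjoint sets of powers of $z$. Then $\sum_kz^{k+i_k}y_k\notin M$. This contradicts \eqref{eq:TT} and \eqref{eq:sum} for $\alpha=(\eta,(i_k),(j_k))$ and $b=\tau'_\beta$.

\smallskip
\emph{Step 5: a contradiction.}
Let $d_m$ be the highest power of $z$ in the elements $\psi(e_k,f_l)$ with $k,l\leq m$. Choose integers $n_0=0$ and $n_m>2n_{m-1}+d_m$ for $m\geq1$. Let $\alpha$ be the triple with $i_k=n_k-k$ and $j_k=0$. Fix $k_0$ such that Step 4 holds for $\beta=\alpha$ and all $k\geq k_0$. Put $a=z^{k_0}a_{\alpha,k_0}$ and $b=z^{k_0}b_{\alpha,k_0}$.

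By \eqref{eq:TT}, \eqref{eq:sum} and Step 4, we have $\psi(a,\mc D\tau'_\alpha)=0$, and
$$
\psi(a,f_l)=\sum_{k\geq k_0}z^{n_k}\psi(e_k,f_l)\qquad\text{for }l\geq k_0\,.
$$
The first equality allows us to apply \eqref{eq:sum} with the arguments exchanged, which gives
\begin{equation}\label{eq:double}
\psi(a,b)=\sum_{k,l\geq k_0}z^{n_k+n_l}\psi(e_k,f_l)\,.
\end{equation}
The term with $k=l=m$ is nonzero by \eqref{eq:nonzero}, and involves only the powers $z^i$ with $2n_m\leq i\leq2n_m+d_m$. The other terms with $k,l\leq m$ involve only $i\leq n_m+n_{m-1}+d_m<2n_m$. All remaining terms involve only $i\geq n_{m+1}>2n_m+d_m$. So no diagonal term is cancelled, and the right-hand side of \eqref{eq:double} involves infinitely many powers of $z$. This is impossible, since $\psi(a,b)\in M$. Hence $\phi$ has no chiral lift.
\end{proof}

\end{document}
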